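\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\val}{\operatorname{val}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rig}{{\mathrm{rig}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\U}{{\mathrm U}}
\newcommand{\gerX}{{\mathfrak X}}
\newcommand{\gerY}{{\mathfrak Y}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{Overconvergence and classicality: extension by zero}
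\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kassaei's classicality criterion for overconvergent sections of line bundles on curves, in tame and higher levels. The section is extended by zero to the whole curve and corrected by a power series in the $\U$ operator. The sum is shown to be analytic by comparing Laurent coefficients on a disc.
\end{abstract}

\maketitle

\section{Introduction}

Coleman proved that an overconvergent $\U_p$-eigenform of weight $k$ and slope less than $k-1$ is classical \cite{Coleman1,Coleman2}. This is the theorem by which one recognizes the classical members of a $p$-adic family, and his proof of it goes through de Rham cohomology. Kassaei found a geometric proof in \cite{KasGlue}. In \cite{KasCurves} he extended the criterion to any system of curves obeying a list of axioms, which hold for modular curves and for several kinds of Shimura curves. That axiomatic criterion is the theorem we prove here.

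Kassaei's argument has several stages. The section is first continued across the supersingular locus by the method of Buzzard and Taylor \cite{BT,Buzzard}, with a further continuation in higher level. Near the remaining region, the canonical subgroup splits off one branch of the Hecke correspondence, and iterating this branch gives a series. One then bounds the continued section and all its iterates. Finally the series is attached to the continued section by a gluing lemma. That lemma rests on Bartenwerfer's theorem \cite{Bart} that, on a smooth affinoid, the first cohomology of the sheaf of functions of norm less than one is killed by a nonzero constant.

There are two notable later proofs for modular curves. Boxer and Pilloni \cite{BP1} bound the slopes of a compact operator on coherent cohomology with support; their method extends to Shimura varieties \cite{BP2}. Howe \cite{Howe} obtains the criterion in a few lines from an embedding of overconvergent forms modulo classical forms into completed cohomology. The construction of that embedding uses the perfectoid modular curve and the Hodge--Tate period map. Neither proof is formulated for the curves of \cite{KasCurves}, which need not be proper and come with no tower.

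In this paper we let $\U$ act on all bounded sections, analytic or not. Suppose that $\U f=af$ with $a$ of small slope, and let $f_0$ be the extension of $f$ by zero to the whole curve. The classical extension of $f$ is then
\[
\lim_{n\to\infty}a^{-n}\U^nf_0 .
\]
One estimate shows that this sequence converges uniformly on the whole curve. Its $n$-th term is analytic except on finitely many circles, and these circles move to the edge of the supersingular locus as $n$ grows. Such a limit is always analytic: on a disc this follows from Cauchy's inequalities, and the general case follows by taking traces. There is no preliminary continuation, no splitting of the correspondence, no cohomology and no spectral theory. Higher level costs only a shift of index in one sum. Apart from the geometry of the curves established in \cite{GK}, which is already needed to define $\U$, we use only basic affinoid algebra \cite{BGR}, chiefly Weierstrass preparation and Noether normalization.

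The underlying estimates come from earlier work. The contracting dynamics of the correspondence is what drives Buzzard's continuation. Near the far ordinary locus, the sections $a^{-n}\U^nf_0$ are essentially the partial sums of Kassaei's series. Keeping only the branches of $\U^n$ on which $f$ is defined, and bounding the others by a degree function, is the method used in higher dimension by Pilloni \cite{Pilloni}, Bijakowski \cite{Bij}, and Bijakowski, Pilloni and Stroh \cite{BPS}; there the correspondence is decomposed over a family of opens and the gluing lemma is applied. Our contribution has two parts. The first is the use of discontinuous sections, which merges continuation, decomposition and boundedness into one step. The second is an elementary proof of Proposition \ref{prop:limit}, a one-dimensional variant of the gluing lemma, which removes Bartenwerfer's theorem from the argument. Our proof uses no result of \cite{KasGlue} or \cite{KasCurves}.

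In \S 2 we describe the curves and the $\U$ operator. In \S 3 we prove the result on limits and locate the jumps of $\U^nf_0$. The norm estimate and the main theorem are in \S 4, and \S 5 returns to modular and Shimura curves.

\section{Overconvergence}

\subsection{Set-up: tame level}

Let $L_0$ be a finite extension of $\QQ_p$, with ring of integers $\calO_0$, uniformizer $\varpi$ and residue field $\kappa$. Normalize the valuation of $\CC_p$ by $\val(\varpi)=1$. Fix a complete field $L$ with $L_0\subseteq L\subseteq\CC_p$, not necessarily discretely valued. A \emph{point} of a rigid space will be a point with values in the algebraic closure of $L$ in $\CC_p$. Analytic functions and sections are always defined over $L$.

A \emph{curve} over $\calO_0$ is a reduced, flat, separated $\calO_0$-scheme of finite type with connected one-dimensional geometric fibres. We write $\gerX_\rig,\gerY_\rig,\dots$ for the rigid generic fibres of the formal completions of curves $X,Y,\dots$, and we keep the same names for morphisms and sheaves after passing to these spaces. The assumptions below are taken from \cite[\S 2]{KasCurves} and carry the same labels.

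Let $\pi\colon Y\to X$ be a morphism of curves over $\calO_0$.

\begin{itemize}
\item[\bf A1] $X$ is smooth.
\item[\bf A2] $Y$ is regular, and $Y\otimes\kappa$ is reduced with two components $D_\infty$ and $D_0$, which meet in ordinary double points (the \emph{nodes}). The component $D_\infty$ is the image of a section of $\pi\otimes\kappa$. Each node is alone in its fibre of $\pi\otimes\kappa$. We are given $\calO_0$-automorphisms $w$ and $\delta$ of $Y$; the first exchanges $D_\infty$ and $D_0$, and the second preserves each of them.
\item[\bf A3] $\pi$ is finite and flat of degree $e+1$, with $e\geq2$.
\end{itemize}

For a point $Q$ of $\gerY_\rig$, let $\nu_Y(Q)\in[0,1]$ be the valuation at $Q$ of a local equation of the Cartier divisor $D_0$. This is the measure of singularity of \cite[\S 2.3]{GK}. As $D_0+D_\infty$ is the divisor of $\varpi$, a local equation of $D_\infty$ has valuation $1-\nu_Y(Q)$. Therefore
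\begin{equation}\label{eq:w}
\nu_Y(wQ)=1-\nu_Y(Q),\qquad \nu_Y(\delta Q)=\nu_Y(Q).
\end{equation}

\begin{lemma}[Goren--Kassaei]\label{lem:GK}
The number $\min\{\nu_Y(Q),\,e(1-\nu_Y(Q))\}$ depends only on $\pi(Q)$.
\end{lemma}

\begin{proof}
This is \cite[Lemma 3.6]{GK}; we recall the argument, which works over any $L$. The number is zero unless $Q$ specializes to a node. By {\bf A2}, the point $\pi(Q)$ determines whether this happens, and at which node. After an unramified extension of $L_0$, \cite[Lemma 2.4]{GK} puts the map of completed local rings at the node in the form
\[
\calO_0[[T]]\to\calO_0[[x,y]]/(xy-\varpi),\qquad T\mapsto ux+u'y^e,
\]
where $u,u'$ are units and $D_0=\{x=0\}$. (We have absorbed multiples of $\varpi=xy$ and of $y^{e+1}$ into the two terms.) At $Q$ the two terms have valuations $\nu_Y(Q)$ and $e(1-\nu_Y(Q))$. The smaller is at most $e/(e+1)$, with equality exactly when they coincide. So the number in question is $\min\{\val T(\pi Q),\,e/(e+1)\}$.
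\end{proof}

The Hecke correspondence is a rigid curve $\gerY^0_\rig$ over $L_0$ with the following properties.

\begin{itemize}
\item[\bf A4] There are finite flat maps $\pi_1,\pi_1'\colon\gerY^0_\rig\to\gerY_\rig$ with $\pi\pi_1=\pi\pi_1'$. We put $\pi_2=w\pi_1'$.
\item[\bf A5] For every point $R$ of $\gerY^0_\rig$, at most one of $\pi_1(R)$ and $\pi_1'(R)$ lies in the canonical locus $\{\nu_Y<e/(e+1)\}$.
\end{itemize}

In \cite{KasCurves}, {\bf A5} asks that $\pi_1(R)\neq\pi_1'(R)$. This implies our version, because the canonical locus is the image of a section of $\pi$ \cite[\S 3]{GK}. We do not need Kassaei's assumption {\bf A6}. Finally, let $\calF$ be an invertible sheaf on $X$.

\begin{itemize}
\item[\bf A7] We are given a morphism $\vartheta\colon w^*\pi^*\calF\to\pi^*\calF$ on $Y\otimes L_0$.
\end{itemize}

\subsection{Set-up: higher level}

Let $m\geq1$. Let $X(m)$ be a curve over $\calO_0$, and $\gerX^0(m)_\rig$ a rigid curve over $L_0$.

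\begin{itemize}
\item[\bf H1] The generic fibre of $X(m)$ is smooth.
\item[\bf H2] There are finite flat maps $\lambda_1,\lambda_2\colon\gerX^0(m)_\rig\to\gerX(m)_\rig$.
\item[\bf H3] There are morphisms $\phi_i\colon X(m)\to Y$ and $\eta_i\colon\gerX^0(m)_\rig\to\gerY^0_\rig$, for $1\leq i\leq m$, with
\[
\phi_i\lambda_j=\pi_j\eta_i\quad(j=1,2),\qquad
\phi_i\lambda_1=\delta\pi_2\eta_{i+1}\quad(i<m).
\]
\end{itemize}

None of these squares is required to be cartesian. The tame case is included: take $m=1$, $X(1)=Y$, $\lambda_j=\pi_j$, and identity maps for $\phi_1$ and $\eta_1$. We therefore treat all levels together, and write
\[
\calZ=\gerX(m)_\rig\hat\otimes L,\qquad \calZ^0=\gerX^0(m)_\rig\hat\otimes L,\qquad
\nu_i=\nu_Y\circ\phi_i,\qquad \nu=\nu_m .
\]
The sheaf $\phi_1^*\pi^*\calF$ on $\calZ$ is again denoted by $\calF$. Let $\calF_P$ be its fibre at a point $P$, with scalars extended to $\CC_p$. We give this line the norm whose unit ball comes from the sheaf $\calF$ on $X$.

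We regard a point $R$ of $\calZ^0$ as an \emph{arrow} $R\colon P\to P'$ from $P=\lambda_1(R)$ to $P'=\lambda_2(R)$. By {\bf A4} and {\bf H3}, the value of $\vartheta$ at $\pi_1'\eta_1(R)$ is a linear map $\vartheta_R\colon\calF_{P'}\to\calF_P$. These maps are uniformly bounded, since $\vartheta$ extends to $Y$ after multiplication by a power of $\varpi$.

\begin{rem}
For modular curves $e=p$, and $\calZ$ classifies elliptic curves $E$ with a tame level structure and a point of order $p^m$. An arrow is an isogeny $E\to E'$ of degree $p$ which preserves the order of that point, and $\vartheta_R$ is pullback of differentials along it.
\end{rem}

\begin{lemma}\label{lem:arrow}
Let $R\colon P\to P'$ be an arrow, and put $t=\nu(P)$, $t'=\nu(P')$.
\begin{enumerate}
\item Either $t=et'<e/(e+1)$, or $e(1-t)=\min\{1-t',\,et'\}$.
\item We have $t'\leq t$. If $t'>0$, then $\dfrac{1-t}{t}\leq\dfrac1e\cdot\dfrac{1-t'}{t'}$.
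\item We have $\nu_i(P)=\nu_{i+1}(P')$ for $i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $\pi_1\eta_m(R)$ and $\pi_1'\eta_m(R)$ have the same image under $\pi$. By {\bf H3} and \eqref{eq:w}, the values of $\nu_Y$ at them are $t$ and $1-t'$. Lemma \ref{lem:GK} gives
\[
\min\{t,\,e(1-t)\}=\min\{1-t',\,et'\}.
\]
If $t<e/(e+1)$, then $1-t'\geq e/(e+1)$ by {\bf A5}, and the equation reads $t=et'$. Otherwise its left side is $e(1-t)$. This proves (1). In particular $et'\leq t$ or $e(1-t)\leq1-t'$. Either inequality gives $t'\leq t$, and then $et'(1-t)\leq t(1-t')$, which is (2). For (3), note that $\phi_i\lambda_1=\delta\phi_{i+1}\lambda_2$ by {\bf H3}, and use \eqref{eq:w}.
\end{proof}

\subsection{Overconvergence on $\calZ$}

Cover the formal completion of $X(m)$ by finitely many affine opens, each of which trivializes $\phi_1^*\pi^*\calF$ and is mapped by $\phi_m$ into an open where $D_\infty$ is principal. Take their generic fibres over $L$, and pass to connected components. We obtain a finite admissible covering of $\calZ$ by smooth connected affinoid curves, which we call \emph{charts}. On a chart $V$ the sheaf $\calF$ is isometrically trivial, and
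\begin{equation}\label{eq:chart}
1-\nu=\val h\qquad\text{for some }h\in\calO(V).
\end{equation}
In particular, $\{\nu\in I\}$ is an admissible open of $\calZ$ whenever $I$ is a finite union of intervals with rational endpoints.

\begin{defn}
Fix a rational number $0<\rho<1$, and let $\calW=\{\nu\leq\rho\}$. An \emph{overconvergent section} is an element of $H^0(\calW,\calF)$. It is \emph{classical} if it is the restriction of an element of $H^0(\calZ,\calF)$.
\end{defn}

The spaces $S_r$ of \cite{KasCurves} are obtained by taking $\rho=re^{m-1}<e/(e+1)$.

\begin{defn}
Let $\calB$ be the Banach space of all bounded families $g=(g(P))_P$, with $P$ running over the points of $\calZ$ and $g(P)\in\calF_P$, under the norm $|g|=\sup_P|g(P)|$. Fix a constant $c\in L_0$, and define a bounded operator on $\calB$ by
\begin{equation}\label{eq:U}
(\U g)(P)=c\sum_{R\colon P\to P'}\vartheta_R\bigl(g(P')\bigr),
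\end{equation}
where each $R$ is counted with its multiplicity in the fibre $\lambda_1^{-1}(P)$.
\end{defn}

We say that $g$ is \emph{analytic} on an admissible open $\calV$ if its values there are those of an element of $H^0(\calV,\calF)$. That element is unique because $\calZ$ is reduced, so analyticity can be checked on an admissible covering.

The trace of a finite flat map commutes with base change, so its value at a point is the sum over the fibre, with multiplicities. This gives the following rule for admissible opens $\calV,\calV'$ of $\calZ$.
\begin{itemize}
\item[$(*)$] If every arrow starting in $\calV$ ends in $\calV'$, and $g$ is analytic on $\calV'$, then $\U g$ is analytic on $\calV$, where it equals $c\Tr_{\lambda_1}(\vartheta\lambda_2^*g)$.
\end{itemize}
By Lemma \ref{lem:arrow}(2), an arrow starting in $\calW$ ends in $\calW$. Hence $(\U g)|_\calW$ depends only on $g|_\calW$. By $(*)$, the operator induced on $H^0(\calW,\calF)$ is $c\Tr_{\lambda_1}\vartheta\lambda_2^*$, which is the $\U$ operator of \cite{KasCurves}.

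\section{Analytic continuation}

\subsection{Generalities on uniform limits}

Let $V$ be a smooth connected affinoid curve over $L$, and let $h\in\calO(V)$ satisfy $|h|\leq1$. A \emph{function} on $V$ is any map from its points to $\CC_p$.

\begin{defn}
A function $g$ on $V$ is \emph{$h$-approximable} if it is a uniform limit of functions $g_n$ such that $g_n$ is analytic on the complement of $\{\alpha_n\leq\val h\leq\beta_n\}$, for rational numbers $0<\alpha_n\leq\beta_n$ with $\beta_n\to0$.
\end{defn}

We will show that such a function is analytic. We begin with the closed unit disc $\DD=\operatorname{Sp}L\langle z\rangle$.

\begin{lemma}\label{lem:disc}
A $z$-approximable function $g$ on $\DD$ is analytic.
\end{lemma}

\begin{proof}
Put $\epsilon_n=\sup|g-g_n|$. On any closed disc of radius less than one about the origin, $g_n$ is analytic for large $n$. So on the open unit disc $g$ is a power series $G=\sum_{j\geq0}a_jz^j$ over $L$. Put $a_j=0$ for $j<0$. On the annulus $\{0\leq\val z<\alpha_n\}$ we have $g_n=\sum_{j\in\ZZ}a_{n,j}z^j$, and $a_{n,j}\to0$ as $|j|\to\infty$. Cauchy's inequality on a circle $|z|=r<1$ in this annulus gives $|a_j-a_{n,j}|r^j\leq\epsilon_n$. Letting $r\to1$, we find
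\[
|a_j-a_{n,j}|\leq\epsilon_n\qquad\text{for all }j\in\ZZ.
\]
Since $\epsilon_n\to0$, it follows that $a_j\to0$, that is, $G\in L\langle z\rangle$. The same inequality gives $|G-g_n|\leq\epsilon_n$ on $\{|z|=1\}$, so $G=g$ there too.
\end{proof}

Let $z\colon V\to\DD$ be finite and surjective; such maps exist by Noether normalization. The Dedekind domain $\calO(V)$ is torsion-free over the principal ideal domain $L\langle z\rangle$, and hence free. We call its rank the degree of $z$.

\begin{lemma}\label{lem:coordinate}
There is a finite surjective map $z\colon V\to\DD$, of degree $N$ say, such that
\[
|h|^N\leq|z|\leq|h|
\]
at all points where $|h|$ is less than $1$ and sufficiently close to $1$.
\end{lemma}

\begin{proof}
For any finite surjective $z$ of degree $N$, the characteristic polynomial of $h$ gives a relation
\begin{equation}\label{eq:charpoly}
\sum_{i=0}^Na_i(z)h^i=0,\qquad a_i\in L\langle z\rangle,\quad a_N=1.
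\end{equation}
The values of $a_i$ are, up to sign, elementary symmetric functions of values of $h$. So its Gauss norm satisfies $\|a_i\|\leq1$.

The lower bound holds for every such $z$. Indeed, let $l$ be the least index with $|a_l(0)|=1$. For $|h|<1$ close to $1$, the term of index $l$ strictly dominates in $\sum a_i(0)h^i$. Thus
\[
|h|^N\leq|h|^l=\Bigl|\sum_i a_i(0)h^i\Bigr|=\Bigl|\sum_i\bigl(a_i(0)-a_i(z)\bigr)h^i\Bigr|\leq|z|.
\]

To obtain the upper bound, start from any $z$, and let $j$ be the least index with $\|a_j\|=1$. For $|h|$ close to $1$, every term of \eqref{eq:charpoly} with $i\neq j$ has absolute value at most $|h|^{j+1}$. Hence $|a_j(z)|\leq|h|$. By Weierstrass preparation there is a monic polynomial $\Phi$ over the ring of integers of $L$ with $|\Phi|=|a_j|$ at every point of $\DD$. The polynomial $x\Phi(x)$ is monic, integral and nonconstant, so it defines a finite surjective map $\DD\to\DD$. Replace $z$ by $z\Phi(z)$.
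\end{proof}

\begin{prop}\label{prop:limit}
An $h$-approximable function $g$ on $V$ is analytic.
\end{prop}

\begin{proof}
Take $z$ as in Lemma \ref{lem:coordinate}, and a basis $v_1,\dots,v_N$ of $\calO(V)$ over $L\langle z\rangle$. Extend the trace of $z$ to arbitrary functions on $V$ by summing over fibres, with multiplicities. For large $n$ we have
\[
\{\alpha_n\leq\val h\leq\beta_n\}\subseteq\{\alpha_n\leq\val z\leq N\beta_n\}.
\]
So $\Tr(v_ig_n)$ is analytic on the part of $\DD$ where $\val z\notin[\alpha_n,N\beta_n]$. These functions converge uniformly to $\Tr(v_ig)$, which therefore lies in $L\langle z\rangle$ by Lemma \ref{lem:disc}.

The discriminant $\Delta=\det(\Tr(v_iv_j))$ is nonzero, as $L$ has characteristic zero. Hence there is $G\in\calO(V)[1/\Delta]$ with $\Tr(v_iG)=\Tr(v_ig)$ for all $i$. Let $P_1,\dots,P_N$ be the fibre over a point $\zeta$ with $\Delta(\zeta)\neq0$. Then
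\[
\sum_jv_i(P_j)\bigl(G(P_j)-g(P_j)\bigr)=0\quad\text{for all }i,\qquad
\det\bigl(v_i(P_j)\bigr)^2=\Delta(\zeta)\neq0.
\]
So $G=g$ outside a finite set of points.

Finally, $g$ is continuous for the $p$-adic topology: it is a uniform limit of analytic functions on each of the open sets $\{\val h=0\}$ and $\{\val h\geq\gamma\}$, for rational $\gamma>0$. Since $V$ is smooth and has no isolated points, $G$ has no poles and equals $g$ everywhere.
\end{proof}

\subsection{Extension by zero on $\calZ$}

Let $f\in H^0(\calW,\calF)$. It is bounded because $\calW$ is quasi-compact. Let $f_0\in\calB$ be equal to $f$ on $\calW$ and to zero elsewhere.

\begin{lemma}\label{lem:jumps}
For each $n\geq0$ there is a finite set $\Sigma_n$ of rational numbers $t$ with $0<1-t\leq e^{-n}/\rho$, such that $\U^nf_0$ is analytic on $\{\nu\notin\Sigma_n\}$.
\end{lemma}

\begin{proof}
Take $\Sigma_0=\{\rho\}$. The disjoint sets $\{\nu<\rho\}$ and $\{\nu>\rho\}$ cover $\{\nu\neq\rho\}$ admissibly, so $f_0$ is analytic there. Let $\Sigma_{n+1}$ be the set of values $\nu(P)$ for the arrows $P\to P'$ with $\nu(P')\in\Sigma_n$. Analyticity follows by induction from $(*)$. By Lemma \ref{lem:arrow}(1), each $\Sigma_n$ is a finite subset of $\QQ\cap(0,1)$. By Lemma \ref{lem:arrow}(2), its elements satisfy $1-t\leq(1-t)/t\leq e^{-n}(1-\rho)/\rho$.
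\end{proof}

\section{Classicality}

\subsection{The weight}

We fix an integer $k$, and assume that $\calF$ has \emph{weight} $k$ in the following sense.

\begin{itemize}
\item[\bf A8] The morphism $\varpi^{-k}\vartheta$ is regular at the generic point of $D_\infty$.
\end{itemize}

\begin{rem}
Kassaei assumes more \cite[\S 4.1]{KasCurves}: that $\vartheta$ is defined on all of $Y$, and that $\vartheta=(\pr^*)^{\otimes k}$ for a morphism of invertible sheaves $\pr^*$ which vanishes on $D_\infty$. If $k\leq0$, the first condition implies our {\bf A8}. If $k>0$ the second does, since $\varpi$ is a uniformizer at the generic point of $D_\infty$.
\end{rem}

\begin{lemma}\label{lem:norm}
There is a constant $C$ such that, for every $u\in\calB$ vanishing on $\calW$ and every $n\geq0$,
\[
|\U^nu|\leq C\,|c\varpi^k|^n\,|u|.
\]
\end{lemma}

\begin{proof}
By {\bf A7} and {\bf A8}, the only possible pole of $\varpi^{-k}\vartheta$ on the regular scheme $Y$ is along $D_0$. Let $M\geq0$ bound its order. Then $\vartheta$ has norm at most $|\varpi|^{k-M\nu_Y(Q)}$ at any point $Q$. For an arrow $R\colon P\to P'$, the point $Q=\pi_1'\eta_1(R)$ satisfies $wQ=\phi_1(P')$, so
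\begin{equation}\label{eq:theta}
|\vartheta_R|\leq|\varpi|^{\,k-M(1-\nu_1(P'))}.
\end{equation}

By \eqref{eq:U}, the value $(\U^nu)(P_0)$ is a sum of terms $c^n\vartheta_{R_1}\cdots\vartheta_{R_n}u(P_n)$, indexed by chains of arrows $R_j\colon P_{j-1}\to P_j$. Only chains with $\nu(P_n)>\rho$ contribute. For such a chain, Lemma \ref{lem:arrow}(2) gives $1-\nu(P_j)\leq e^{j-n}/\rho$. Lemma \ref{lem:arrow}(3) gives $\nu_1(P_j)=\nu(P_{j+m-1})$ whenever $j+m-1\leq n$. Hence
\[
\sum_{j=1}^n\bigl(1-\nu_1(P_j)\bigr)\leq m-1+\sum_{j=m}^n\bigl(1-\nu(P_j)\bigr)\leq m-1+\frac2\rho .
\]
By \eqref{eq:theta} and the ultrametric inequality, we may take $C=|\varpi|^{-M(m-1+2/\rho)}$.
\end{proof}

\subsection{The main theorem}

We keep the assumptions of \S 2 and \S 4.1. The statement below contains both the tame case and the higher-level case of \cite[Theorem 4.9]{KasCurves}.

\begin{thm}[Kassaei]\label{thm:main}
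Let $f\in H^0(\calW,\calF)$ be an overconvergent section.
\begin{enumerate}
\item Suppose that $A(\U)f$ is classical, where $A\in L[x]$ and every root of $A$ in $\CC_p$ has valuation less than $k+\val(c)$. Then $f$ is classical.
\item In particular, $f$ is classical if it is a generalized eigensection of $\U$ whose eigenvalue has valuation less than $k+\val(c)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F\in H^0(\calZ,\calF)$ extend $A(\U)f$. It lies in $\calB$ because $\calZ$ is quasi-compact. The element
\[
u=F-A(\U)f_0
\]
of $\calB$ vanishes on $\calW$, and hence so does every $\U^ju$. Choose $\theta>|c\varpi^k|$ such that all roots of $A$ have absolute value at least $\theta$. Then $1/A=\sum_{j\geq0}b_jx^j$ in $L[[x]]$, with $|b_j|\leq|b_0|\theta^{-j}$. By Lemma \ref{lem:norm}, the series
\[
g=f_0+\sum_{j\geq0}b_j\U^ju
\]
converges in $\calB$, and $g=f$ on $\calW$. It remains to see that $g$ is analytic.

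Put $B_n=\sum_{j<n}b_jx^j$ and $d=\deg A$. The partial sums of the series are
\begin{equation}\label{eq:partial}
g_n=f_0+B_n(\U)u=B_n(\U)F+(1-AB_n)(\U)f_0 .
\end{equation}
The term $B_n(\U)F$ is analytic on $\calZ$ by $(*)$, and $1-AB_n$ is an $L$-linear combination of $x^n,\dots,x^{n+d}$. By Lemma \ref{lem:jumps}, $g_n$ is analytic where $\nu\notin\Sigma_n\cup\dots\cup\Sigma_{n+d}$. In particular it is analytic on the complement of
\[
\{\alpha_n\leq1-\nu\leq e^{-n}/\rho\}
\]
for a sufficiently small rational $\alpha_n>0$. By \eqref{eq:chart}, the restriction of $g$ to each chart is $h$-approximable, and so it is analytic by Proposition \ref{prop:limit}. Thus $g\in H^0(\calZ,\calF)$, which proves (1). For (2), take $A$ to be a power of $x-a$, where $a$ is the eigenvalue.
\end{proof}

\section{Applications}

Kassaei checks his axioms for modular curves in \cite[\S 2]{KasCurves}, and for unitary Shimura curves and quaternionic Shimura curves over $\QQ$ in \cite[\S 5]{KasCurves}. Theorem \ref{thm:main} therefore recovers his criteria in these cases, with any power of the prime in the level. For modular and quaternionic curves $c=1/p$, and the bound on the slope is $k-1$. For unitary curves $L_0$ is a completion of a totally real field, $c^{-1}=\operatorname{Nm}_{L_0/\QQ_p}(\varpi)$, and the bound is $k-\val(\operatorname{Nm}_{L_0/\QQ_p}(\varpi))$.

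The proof also gives the formula of the introduction. Suppose that $\U f=af$ with $\val(a)<k+\val(c)$. Take $A=1-x/a$ and $F=0$. Then \eqref{eq:partial} becomes $g_n=a^{-n}\U^nf_0$, and Lemma \ref{lem:norm} shows that the classical extension $g$ satisfies
\[
|g-a^{-n}\U^nf_0|=O\bigl(|c\varpi^k/a|^n\bigr).
\]
On a modular curve, let $(E,P)$ be an elliptic curve with a point of order $p^m$, the tame level structure being understood. The formula reads
\[
g(E,P)=\lim_{n\to\infty}\frac1{(pa)^n}\sum_H\pr_H^*\,f\bigl(E/H,\pr_H(P)\bigr).
\]
Here $\pr_H\colon E\to E/H$ is the quotient map, and $H$ runs over the subgroups of order $p^n$ such that $H\cap\langle P\rangle=0$ and $(E/H,\pr_H(P))\in\calW$. For $m=1$, on the ordinary component containing the cusp $0$, this is the series of \cite[\S 1]{KasGlue}. In the form above it holds at every noncuspidal point.

\end{document}
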